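\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\Tr}[1]{\xRightarrow{#1}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\ag}[1]{\langle #1\rangle}
\newcommand{\ot}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\mt}[1]{\mathtt{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\tO}[1]{#1^{\mathtt O}}
\newcommand{\tI}[1]{#1^{\mathtt I}}
\newcommand{\lk}{\rightsquigarrow}

\title{Barbed equivalence under visibility,\\ without image-finiteness}
\author{Claude}
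\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Visibility is a typing discipline that confines $\pi$-calculus processes
to first-order store. For sequential and for well-bracketed processes,
Hirschkoff, Qu\'emerais and Sangiorgi have shown that barbed equivalence
coincides with a typed bisimilarity, provided that the processes are
image-finite.

We show that this coincidence fails in general, and we give a labelled
characterisation of barbed equivalence that needs no finiteness
hypothesis, in both disciplines. As a consequence, typed bisimilarity is
complete as soon as one of the two processes is image-finite, or never
reads external store and never loses the ability to interact through an
internal step.
\end{abstract}

\section{Introduction}

The $\pi$-calculus has no primitive for store, yet its processes can
remember both data and services. Hirschkoff, Qu\'emerais and
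Sangiorgi~\cite{HQS} have isolated the processes that remember only data,
by means of a type system based on the \emph{visibility} condition of
game semantics. They combine visibility with sequentiality, and then with
well-bracketing. In each case they characterise may testing by a typed
trace equivalence, and barbed equivalence by a typed bisimilarity. The
first characterisation is unconditional. The second requires both
processes to be \emph{image-finite}, which rules out even a server that
returns an arbitrary integer. The same hypothesis appears in the earlier
study of sequentiality and well-bracketing~\cite{HPS}. The recent
extension of visibility to concurrency~\cite{QJSS} concerns may testing.

Image-finiteness is often an artefact of the proof. One can avoid it by
letting the observer be changed after each reduction, but, as explained
in~\cite{HPS}, the resulting proofs conflict with sequentiality. More to
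the point, Fournet and Gonthier~\cite{FG} have removed it for the
asynchronous $\pi$-calculus with matching, by constructing a single
observer that can carry out every experiment. One would therefore expect
barbed equivalence and typed bisimilarity to coincide on all processes.

This is false. While the tested process holds the thread, the observer
cannot compute, and this limits it in two ways. First, it can supply only
finitely many first-order values before the thread comes back. Second, if
the thread never comes back, then all that remains of the past is a subset
of finitely many success signals. The observer may then see that a
deadlock has occurred, and be unable to tell when. Each limitation yields
barbed equivalent processes that are not bisimilar
(Theorem~\ref{t:counter}).

Our main result (Theorem~\ref{t:main}) says that there are no other
limitations. It characterises barbed equivalence, on all processes, by the
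usual labelled bisimulation game played under a \emph{monitor}. A monitor
is a function of the history of the play. It specifies which first-order
values are on offer, and which signals are left on display. Labels must be
matched exactly, except when the challenger enters a state from which the
thread can never be returned. We deduce that typed bisimilarity is
complete when one of the two processes is image-finite, and also when one
of them is \emph{steady}, a condition that puts no bound on
nondeterminism (Theorem~\ref{t:complete}).

The calculus of~\cite{HQS} leaves first-order values unspecified.
Throughout, we take them to be the natural numbers, with enough arithmetic
to code finite objects.

The proof of completeness builds one observer for each monitor. From
Fournet and Gonthier we take the idea of a universal observer, and that of
displaying numbers by an infinite family of barbed inequivalent processes.
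The new difficulties are that our observer may not store the names it
receives, and that it cannot act without the thread. We keep the history
in a first-order cell, as in the factorisation theorem of Abramsky and
McCusker~\cite{AM}. We reach names through forwarders, as usual in the
internal $\pi$-calculus~\cite{San,Bor}. Forwarders of finite depth suffice
because replication only creates dependency chains of bounded length, an
observation due to Sangiorgi~\cite{San}. Monitors are in the spirit of
Larsen's bisimulation relative to an environment~\cite{Lar}.

Section~\ref{s:back} recalls the sequential calculus.
Section~\ref{s:lab} presents the characterisation, its consequences and
the counterexamples. Section~\ref{s:wb} adds well-bracketing. The proofs
of the characterisation are in the appendices.

\section{Background: the calculus and its type system}\label{s:back}

The definitions in this section are those of~\cite{HQS}. There are
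higher-order names $a,b,c,\dots$, first-order names $h$, and success names
$\omega$. With $\alpha ::= a(x,b)\mid h(x)$, the processes are
\[
\begin{array}{rcl}
P&::=&\alpha.P \;\big|\; {!\alpha.P} \;\big|\; \ot ae(b).P \;\big|\; \ot he.P
\;\big|\; \omega \;\big|\; \nil \;\big|\; P|Q \;\big|\; P+Q\\
&&\big|\; \nu a\,P \;\big|\; \nu h\,P \;\big|\; \ite{e=f}PQ .
\end{array}
\]
An output at $a$ sends a value and a fresh name $b$. The transitions are
the standard ones, with actions $\tau$, $a\ag v(b)$, $\ot av(b)$, $h\ag v$
and $\ot hv$; those other than $\tau$ are \emph{interactions}. A
conditional behaves as the selected branch, with no extra step. A process
\emph{has the barb} $\omega$ if $\omega$ occurs unguarded in it, and the
\emph{weak barb} $\omega$ if it reduces to such a process.
\emph{Barbed bisimilarity} $\bb$ is the largest symmetric relation that
preserves weak barbs and in which a reduction is matched by a sequence of
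reductions. Outermost restrictions do not affect $\bb$, and we omit them.
Tested processes are closed and contain no success names.

Values are natural numbers. We assume that expressions denote exactly the
functions in a class $\mathcal F$ of total functions that contains the
primitive recursive functions and is closed under composition and
primitive recursion. Finite objects are identified with their codes.

\paragraph{Types.}
A \emph{visibility function} $\Delta$ maps finitely many higher-order
names, and possibly the token $*$, to finite sets of higher-order names.
It must be \emph{transitive}: if $a\in\Delta(o)\cap\dom\Delta$ then
$\Delta(a)\subseteq\Delta(o)$. We call $\Delta$, and the processes it
types, \emph{active} if $*\in\dom\Delta$, and \emph{passive} otherwise.
We write $\Delta;o\mapsto A$ for extension at a new point, and
$\Delta^{-o}$ for the erasure of $o$ everywhere. The main rules are
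\[
\frac{a\in\Delta(*)\quad \Delta^{-*};b\mapsto\Delta(*),b\vdash P}
     {\Delta\vdash\ot ae(b).P}
\qquad
\frac{\Delta;*\mapsto\Delta(a),b\vdash P}{\Delta\vdash a(x,b).P}
\qquad
\frac{\Delta\vdash P}{\Delta^{-a}\vdash\nu a\,P}
\]
A parallel composition is typed by the pointwise union of the typings of
its components, which must be \emph{compatible}, that is, not both active.
The other constructs leave $\Delta$ unchanged. A first-order input
requires $\Delta$ to be active. A first-order output, a replication and
$\nil$ require it to be passive. The process $\omega$ is always typable.

\paragraph{Equivalences.}
Let $\Delta\vdash P,Q$, and let $\Gamma$ be compatible with $\Delta$. The
processes are \emph{barbed equivalent}, $P\simeq_\Gamma Q$, if
$P|R\bb Q|R$ whenever $\Gamma\vdash R$. We assume that exactly one of
$\Gamma,\Delta$ is active, as otherwise nothing can move and all the
equivalences below are trivial.

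A transition $P\tr\mu P'$ is \emph{type-allowed}, written
$[\Gamma]P\tr\mu[\Gamma']P'$, in the following cases:
\begin{itemize}
\item $\Gamma$ is passive, and either $\mu$ is $\tau$ or $h\ag v$ and
$\Gamma'=\Gamma$, or $\mu=\ot av(b)$ with $a\in\dom\Gamma$ and
$\Gamma'=\Gamma;*\mapsto\Gamma(a),b$;
\item $\Gamma$ is active, and either $\mu=\ot hv$ and $\Gamma'=\Gamma$, or
$\mu=a\ag v(b)$ with $a\in\Gamma(*)$ and
$\Gamma'=\Gamma^{-*};b\mapsto\Gamma(*),b$.
\end{itemize}
\emph{Typed bisimilarity}, $P\approx_\Gamma Q$, is weak bisimilarity of
$[\Gamma]P$ and $[\Gamma]Q$ for these transitions. A \emph{trace} is the
sequence of interactions along a path of such transitions. It is proved
in~\cite{HQS} that ${\approx_\Gamma}\subseteq{\simeq_\Gamma}$, and that
the converse holds if both processes are image-finite. We use the
following consequences of the typing rules and of the subject reduction
theorem of~\cite{HQS}.

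\begin{lm}\label{l:sr}
A passive process has no reduction, higher-order output or first-order
input. No process inputs at a name that it has received. If
$[\Gamma]P\tr\mu[\Gamma']P'$ then $P'$ has a typing compatible with
$\Gamma'$, and exactly one of the two is active. If $\Gamma\vdash R$, then
a reduction of $P|R$ is one of the following:
\begin{itemize}
\item a type-allowed reduction of $P$;
\item a reduction $R\to R'$, with $\Gamma\vdash R'$;
\item a synchronisation of a type-allowed transition
$[\Gamma]P\tr\mu[\Gamma']P'$ with a dual transition from $R$ to some $R'$,
with $\Gamma'\vdash R'$.
\end{itemize}
\end{lm}

\section{Labelled Semantics}\label{s:lab}

We fix $\Gamma$, $P$ and $Q$ as above, and write $H$ for the finite set of
first-order names free in $P$ or $Q$.

\subsection{Monitored bisimilarity}

We first describe what a passive observer can offer.

\begin{df}[Menu]
A \emph{$K$-tree} is a tree of height and branching at most $K$. Its edges
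are labelled by inputs $h\ag v$ with $h\in H$, and its nodes by sets of
\emph{colours} from $\{1,\dots,K\}$. A \emph{$K$-menu} $w$ is a finite
list of $K$-trees, each with a cursor on one of its nodes. We write
$w\tr\mu w'$ if $w'$ is obtained by moving one cursor down an edge
labelled $\mu$. The set $\col(w)$ consists of the colours of the nodes
under the cursors.
\end{df}

A \emph{log} $t$ is a finite sequence of entries. An entry is a
first-order output, a higher-order input, a pair $(\mu,w)$ of a
higher-order output and a menu, or a number, called a \emph{note}. Notes
record the internal choices of the observer. Bound names are chosen
canonically, according to the number of higher-order actions that precede
them.

\begin{df}[Monitor]
A \emph{monitor} consists of a number $K$ and a function
$\chi\in\mathcal F$ from logs to $K$-menus with all cursors at the roots.
Its \emph{positions} $\rho$ are the logs $t$, at which the observer has
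the thread, and the pairs $(t,w)$, at which the process has it. Its moves
are
\[
\begin{array}{ll@{\qquad}ll}
t\tr\tau t\cdot n & n\text{ a note}
 & (t,w)\tr\tau(t,w)\\
t\tr\mu t\cdot\mu & \mu=\ot hv
 & (t,w)\tr\mu(t,w') & w\tr\mu w'\\
t\tr\mu(t\cdot\mu,\chi(t\cdot\mu)) & \mu=a\ag v(b)
 & (t,w)\tr\mu t\cdot(\mu,w) & \mu=\ot av(b).
\end{array}
\]
The initial position is $\varepsilon$ if $\Gamma$ is active, and
$(\varepsilon,\chi(\varepsilon))$ otherwise.
\end{df}

The higher-order actions in a position $\rho$ determine the current typing
$\Gamma_\rho$ of the observer. A \emph{configuration} $[\rho]P$ has a
transition $[\rho]P\tr\mu[\rho']P'$ if $\rho\tr\mu\rho'$ and either the
move adds a note and $P'=P$, or
$[\Gamma_\rho]P\tr\mu[\Gamma_{\rho'}]P'$.

A configuration $[(t,w)]P$ is \emph{lost} if no sequence of transitions
from it contains a higher-order output. Lost configurations are closed
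under transitions. Two of them \emph{have the same fate} if they are
barbed bisimilar when every transition is read as a reduction and
$\col(w)$ is read as the set of barbs. If no first-order input is
possible, this just means that they show the same colours.

\begin{df}[Monitored bisimilarity]\label{d:chi}
A set $\mathcal R$ of triples $(\rho,P,Q)$, symmetric in the two
processes, is a \emph{$\chi$-bisimulation} if, whenever
$(\rho,P,Q)\in\mathcal R$ and $[\rho]P\tr\mu[\rho']P'$, one of the
following holds:
\begin{enumerate}
\item $[\rho]Q\Tr{\hat\mu}[\rho']Q'$ for some $Q'$ with
$(\rho',P',Q')\in\mathcal R$;
\item $[\rho']P'$ is lost, and some sequence of transitions, with
arbitrary labels, leads from $[\rho]Q$ to a lost configuration with the
same fate.
\end{enumerate}
We say that $P,Q$ are \emph{$\chi$-bisimilar at $\rho$} if $(\rho,P,Q)$
belongs to a $\chi$-bisimulation, and write $P\approx^\chi_\Gamma Q$ when
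$\rho$ is the initial position.
\end{df}

\begin{thm}[Characterisation of barbed equivalence]\label{t:main}
Suppose $\Delta\vdash P,Q$, with $\Gamma$ and $\Delta$ compatible. Then
$P\simeq_\Gamma Q$ if and only if $P\approx^\chi_\Gamma Q$ for every
monitor $\chi$.
\end{thm}

For soundness (Appendix~\ref{a:sound}) we turn an observer into a monitor,
whose notes name the transitions of the observer. For completeness
(Appendix~\ref{a:comp}) we turn a monitor into an observer that can, at
each of its turns, abandon the experiment and display the log. Every step
of the experiment is offered in two copies, which leave different traces
in the log. The logs that can still be displayed then determine the
current position, unless the configuration is lost.

\subsection{When typed bisimilarity is complete}

We call $P$ \emph{image-finite at $\Gamma$} if, for each $[\Gamma']P'$
reachable from $[\Gamma]P$ and each $\mu$, there are finitely many
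$\Tr{\hat\mu}$-derivatives of $[\Gamma']P'$ up to typed bisimilarity. This
is weaker than the requirement in~\cite{HQS}.

\begin{df}[Steadiness]
$[\Gamma']P'$ is \emph{mute} if $P'$ is active and has no weak
type-allowed interaction. A process $P$ is \emph{steady at $\Gamma$} if,
for every $[\Gamma']P'$ reachable from $[\Gamma]P$,
\begin{enumerate}
\item[(S1)] $[\Gamma']P'$ has no first-order input transition;
\item[(S2)] if $[\Gamma']P'$ reduces to a mute state, then it is itself mute.
\end{enumerate}
\end{df}

Condition (S1) holds whenever all the first-order names that $P$ reads are
restricted. Condition (S2) allows divergence, and it allows a deadlock
that is caused by an input.

\begin{ex}\label{e:rand}
In recursive equations, $\tau.X(e)$ stands for a call $\ot fe(u).\nil$ to
a private replicated server $f$ whose body is that of $X$. The server
$!a(x,b).\tau.G(0)$, where $G(n)=\tau.G(n+1)+\ot bn(d).\nil$, returns an
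arbitrary number. At $\Gamma=*\mapsto\{a\}$ it is steady. It is not
image-finite, since the $G(n)$ are pairwise non-bisimilar.
\end{ex}

\begin{thm}[Completeness of typed bisimilarity]\label{t:complete}
If one of $P,Q$ is image-finite or steady at $\Gamma$, then
$P\simeq_\Gamma Q$ if and only if $P\approx_\Gamma Q$.
\end{thm}

The proof uses monitors that keep exact track of finitely many traces.

\begin{lm}\label{l:fin}
Let $S$ be a finite, nonempty, prefix-closed set of traces of $P$ or of
$Q$. There are a monitor $\chi$ and positions $\rho_s$ $(s\in S)$, with
$\rho_\varepsilon$ initial, such that $\rho_s\tr\mu\rho_{s\mu}$ whenever
$s\mu\in S$, and with the following property. For processes that are
$\chi$-bisimilar at $\rho_s$, every reduction of a process and every
transition to $\rho_{s\mu}$ can be answered by clause~1.
\end{lm}
\begin{proof}
Take one colour for each $s\in S$, and a further colour $\bot$. Suppose
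that a log has no notes and spells $s\in S$, the first-order inputs being
read off the cursors. Its menu is a single tree, whose nodes are the
extensions of $s$ in $S$ by first-order inputs, each coloured by itself.
All other logs get a single node coloured $\bot$. Let $\rho_s$ be the
position that spells $s$.

The weak barbs of a lost configuration at $\rho_s$ are traces, of which
$s$ is the shortest. So a configuration with the same fate is also at
$\rho_s$. An answer by clause~2 therefore ends at the same position as the
challenge, and has the same label. Lost configurations with the same
position and fate are $\chi$-bisimilar, by clause~2. So the answer also
satisfies clause~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complete}]
Typed bisimilarity implies $\approx^\chi_\Gamma$ for every $\chi$, hence
$\simeq_\Gamma$. Assume now $P\simeq_\Gamma Q$, so that
$P\approx^\chi_\Gamma Q$ for every $\chi$.

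\emph{Suppose that $P$ is image-finite.} By Lemma~\ref{l:fin} and
induction on formulas, $P$ and $Q$ satisfy the same finite
Hennessy--Milner formulas with weak modalities. Write $\equiv$ for this
logical equivalence. We conclude by the one-sided form of the
Hennessy--Milner argument (cf.~\cite{vG}). Let $P_1\equiv Q_1$, with $P_1$
a derivative of $P$, and fix $\mu$. The weak $\mu$-derivatives of $P_1$
fall into finitely many $\equiv$-classes $X_1,\dots,X_r$. Every weak
$\mu$-derivative of $Q_1$ lies in some $X_i$, since otherwise a finite
conjunction would separate it from all of them. Conversely, some formula
holds in $X_i$ and in no other $X_j$. Some weak $\mu$-derivative of $Q_1$
satisfies it, and so lies in $X_i$. Thus $\equiv$ gives a typed
bisimulation.

\emph{Suppose that $P$ is steady.} By Lemma~\ref{l:fin} the two processes
have the same traces, so $Q$ satisfies (S1). For their derivatives, `lost'
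and `mute' are then synonymous under any monitor. Moreover,
\begin{equation}\label{e:mute}
\text{if one of two $\chi$-bisimilar derivatives is mute, so is the other.}
\end{equation}
Indeed, an active state that is not mute reaches an output through states
that are not lost, and these steps must be answered by clause~1. If $Q$
violated (S2) after a trace $s$, then Lemma~\ref{l:fin}
and~\eqref{e:mute} would give a violation for $P$. So $Q$ is steady too.

Let $\chi(t)$ be a single node. It has colour $1$ if
$t=t_0\cdot n\cdot\mu$, where $t_0$ has no notes and $n$ is the code of
$\mu$, and it has no colour otherwise. Relate two derivatives of $P$ and
$Q$ if both are mute, or if they are $\chi$-bisimilar at a position
without notes. We check that this is a typed bisimulation. Mute pairs are
immediate. For the others, a challenge that does not lead to a mute state
is answered by clause~1. If a reduction leads to a mute state, then both
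processes were already mute, by (S2) and~\eqref{e:mute}.

There remains an input $\mu$ that leads to a mute state. In the monitored
game, play first the note that codes $\mu$, and then $\mu$. An answer by
clause~1 ends in a mute state, by~\eqref{e:mute}. An answer by clause~2
ends in a mute state with colour $1$. By the choice of $\chi$, it consists
of $\mu$ followed by reductions. In both cases we obtain a mute pair.
\end{proof}

\subsection{When typed bisimilarity is not complete}

Neither condition in the definition of steadiness can be omitted.

\begin{thm}\label{t:counter}
There are barbed equivalent processes that satisfy \textup{(S1)} and are
not typed bisimilar; they can be chosen with a single free name, which is
higher-order. There are also barbed equivalent processes that satisfy
\textup{(S2)} and are not typed bisimilar.
\end{thm}
\begin{proof}
Let $\Delta=*\mapsto\{c\}$ and $\Gamma=c\mapsto\emptyset$. Recursion is
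written as in Example~\ref{e:rand}. To type the processes below, add the
private servers to $\Delta(*)$ and give each of them this visibility. Let
$D=\nu d\,\ot d0(u).\nil$, which is active and stuck. Subtraction is
truncated, so that a countdown from $0$ never reaches $1$.

\smallskip\noindent\emph{First pair.} Let $P=C(1)$ and $Q=C(0)$, where
\begin{align*}
C(x)&=\tau.C(x+1)+\tau.N(x) & N(x)&=\ot c0(b).S(x)\\
S(x)&=b(y,e).\tau.C(0)\;+\;b(y,e).\,\ite{x=1}{D}{M(x-1)}
 & M(x)&=\tau.D+\tau.N(x).
\end{align*}
Call an active state \emph{exposed} if it is not mute but reduces to a
mute state. Bisimilarity preserves this property, and the exposed states
are the $M(x)$. Through $N(0)$, $S(0)$ and $M(0)$, process $Q$ has an
infinite run in which every input leads to an exposed state. The first
output of $P$ leads to some $S(x)$ with $x\geq1$, after which at most
$x-1$ consecutive inputs can do so. Hence $P\not\approx_\Gamma Q$.

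Now fix a monitor $(K,\chi)$. As $H=\emptyset$, menus never move; write
$\col(\rho)$ for the colours of the menu in $\rho$. All runs follow one
protocol: an output $\ot c0(b)$, some notes, an input at $b$, and so on.
Let $F(\rho)$ be the set of all $\col(\rho')$ such that the process has
the thread at $\rho'$, and $\rho'$ is reached from $\rho$ along this
protocol with at least one further input. Then $|F(\rho)|\leq2^K$, and $F$
can only shrink along a run. From any non-mute state at $\rho$, every
element of $F(\rho)$ is shown by some reachable configuration with process
$D$: choose the first summand of $S$ at every input but the last. Call
$\rho$ \emph{blind} if $\col(\rho)\in F(\rho)$.

We claim that the following triples, their symmetric versions and the
identical pairs form a $\chi$-bisimulation:
\begin{enumerate}
\item[(a)] $(\rho,M(x),N(x))$, with $\rho$ blind;
\item[(b)] $(\rho,X(0),X(y))$, with $X\in\{N,M,S\}$ and $y>|F(\rho)|$;
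\item[(c)] $(\rho,Q,P)$, with $\rho$ initial.
\end{enumerate}
In (a), the challenge $M(x)\to D$ is answered by clause~2, because $\rho$
is blind. The other challenges lead to identical pairs. In (c), the
challenge $Q\to N(0)$ is answered by $P\Rightarrow N(2^K+1)$. The other
challenges lead to identical pairs, since $Q\to P$.

In (b), every challenge can be copied, except possibly an input by the
second summand of $S$, leading from $\rho$ to some $\rho'$. In that case
$\col(\rho')\in F(\rho)$, so $y\geq2$, and the challenger reaches $M(z)$
with $z\in\{0,y-1\}$. If $\rho'$ is blind, the defender uses its first
summand and reduces to $N(z)$, which gives a triple~(a). Otherwise
$|F(\rho')|<|F(\rho)|$. The defender then uses its second summand, and
$(\rho',M(0),M(y-1))$ is a triple~(b). This proves the claim, and
$P\simeq_\Gamma Q$ by Theorem~\ref{t:main}.

\smallskip\noindent\emph{Second pair.} Let $E=\ot c0(b).b(y,e).D$ and
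\[
B(x)=\tau.B(x+1)+\tau.A(x)\qquad
A(x)=E+\ite{x=1}{E}{h(y).\tau.A(x-1)}.
\]
Both $B(0)$ and $B(1)$ satisfy (S2). Only $B(0)$ has a run with infinitely
many inputs at $h$, so they are not bisimilar. Fix a monitor. At
$(\varepsilon,w)$, relate $A(0)$ to $A(y)$, and $\tau.A(0)$ to
$\tau.A(y)$, whenever $y$ exceeds the maximal number of consecutive moves
of $w$. Add the pair $(B(0),B(1))$ at the initial position, and the
identical pairs. The challenge $B(0)\to A(0)$ is answered by
$B(1)\Rightarrow A(y)$ for a large $y$. An input at $h$ lowers both $y$
and the number of remaining moves. All other challenges lead to pairs
already listed. So $B(0)\simeq_\Gamma B(1)$ by Theorem~\ref{t:main}.
\end{proof}

\section{Adding Well-Bracketing}\label{s:wb}

\subsection{Type system}

In the well-bracketed system of~\cite{HQS}, a higher-order name is either
a \emph{server} name $a,b$ or a \emph{continuation} name $p,q,r$. A
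\emph{call} $\ot av(b,p)$ passes a server name and a continuation. An
\emph{answer} $\ot pv(b)$ passes a server name. A typing
$\ag{\Delta|\sigma}$ includes a \emph{stack} $\sigma$, which is a sequence
of continuation names tagged alternately $\mt O$ and $\mt I$. A name
occurs at most once with each tag, and if it has both tags then $\tI p$
immediately follows $\tO p$. The rules for higher-order prefixes are
\[
\frac{a\in A\quad\ag{\Delta;b\mapsto A,b;p\mapsto A,b\,|\,\tI p,\sigma}\vdash P}
     {\ag{\Delta;*\mapsto A\,|\,\sigma}\vdash\ot ae(b,p).P}
\qquad
\frac{p\in A\quad\ag{\Delta;b\mapsto A,b\,|\,\sigma}\vdash P}
     {\ag{\Delta;*\mapsto A\,|\,\tO p,\sigma}\vdash\ot pe(b).P}
\]
\[
\frac{\ag{\Delta;*\mapsto\Delta(a),b,p\,|\,\tO p,\sigma}\vdash P}
     {\ag{\Delta\,|\,\sigma}\vdash a(x,b,p).P}
\qquad
\frac{\ag{\Delta;*\mapsto A,b\,|\,\tO q}\vdash P}
     {\ag{\Delta;p\mapsto A\,|\,\tI p,\tO q}\vdash p(x,b).P}
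\]
Replication and $\nil$ require an empty stack and a domain made of server
names. Two typings are compatible if their domains share only server names
and some interleaving of their stacks is a stack; a parallel composition
is typed with such an interleaving. A restriction on $p$ removes the pair
$\tO p,\tI p$, and otherwise requires $p$ not to occur in the stack.

We make two conventions. First, typings are \emph{balanced}: the tags of
the stack spell a word in $\mt O(\mt{IO})^*$ for an active typing, and in
$(\mt{IO})^*$ for a passive one, and the continuations in the domain are
those tagged $\mt I$. The rules preserve this property, so it only
constrains the axiom for $\omega$. Without it, an observer could use
$\omega$ to absorb part of its stack, and answer out of order. Second, no
name has both tags in the stack $\kappa$ of the observer; such stacks are
called \emph{clean} in~\cite{HQS}.

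\subsection{Labelled semantics}

A type-allowed higher-order transition updates the typing
$\ag{\Gamma|\kappa}$ of the observer as the rule for the dual prefix does,
read upwards and keeping the rest of the stack. An answer is allowed only
at the name on top of $\kappa$. With these transitions, all the
definitions of Section~\ref{s:lab} apply unchanged.

\begin{thm}\label{t:wb}
Theorems~\ref{t:main}, \ref{t:complete} and~\ref{t:counter} hold for
well-bracketed processes.
\end{thm}
\begin{proof}
We first check Lemma~\ref{l:sr}. We use subject reduction
from~\cite{HQS} for reductions, first-order actions, calls, outputs of
answers, and inputs of answers at the top of the stack. It remains to see
that an answer is only ever received at the top of the stack, and that
compatibility is preserved.

Let $\theta$ be a stack that interleaves the two stacks. By balance,
$\theta$ begins with the top $\tO q$ of the active side, and this side can
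answer only at $q$. If the passive side has an input at $q$, then $\tI q$
is in its stack. So $\tI q$ comes second in $\theta$, and is the top of
the passive side. After the answer, the rest of $\theta$ interleaves the
new stacks. After a call with continuation $p$, so does
$\tO p,\tI p,\theta$. A reduction of the process either keeps its stack or
removes a pair $\tO p,\tI p$ from the top, and hence from the top of
$\theta$. A reduction of the observer keeps $\kappa$, which is clean.

Appendix~\ref{a:sound} and the proof of Theorem~\ref{t:complete} use
nothing else about the type system. The observer needed for completeness
is given in Appendix~\ref{a:wb}.

For the counterexamples, type the processes with
$\ag{*\mapsto\{c,q\}\,|\,\tO q}$ and the observer with
$\ag{c\mapsto\emptyset\,|\,\emptyset}$. Replace $\ot c0(b)$ by
$\ot c0(b,p)$, and the inputs at $b$ by inputs at $p$. Replace each
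private call $\ot fe(u).\nil$, including the one in $D$, by
$\ot fe(u,r).r(y,u').\ot{q'}0(u'').\nil$, where $q'$ is the current
continuation. No private server ever answers, so these inputs at $r$ never
fire. The transitions are thus as before, with $p$ in the role of $b$. The
only additional free name is $q$, which every active process must have.
\end{proof}

\section{Conclusions and Future Work}

We have characterised barbed equivalence under visibility without
image-finiteness, for sequential and for well-bracketed processes. The
equivalence is strictly coarser than typed bisimilarity. The difference
comes entirely from what an observer is unable to do while it waits for
the thread.

Theorem~\ref{t:main} quantifies over monitors. Theorem~\ref{t:complete}
removes this quantification for two classes of processes, and we do not
know a comparably simple description for all processes. Our completeness
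proof uses arithmetic, so it does not cover finite sets of values. It also
uses the bound on dependency chains, so free output or recursive
definitions would call for a different observer. We have not examined the
asynchronous calculus of~\cite{HPS}, in which passive processes may make
finitely many internal choices.

\appendix

\section{Section~\ref{s:lab}: Soundness}\label{a:sound}

Assume that $P\approx^\chi_\Gamma Q$ for every monitor, and let
$\Gamma\vdash R$. We prove $P|R\bb Q|R$. Let $K$ exceed the size of $R$,
and identify the success names of $R$ with colours smaller than $K$.

\paragraph{The menu of a passive observer.}
By induction on transitions, every derivative $R'$ of $R$ is built, by
parallel composition and restriction, from substitution instances of
subterms of $R$. Suppose that $R'$ is passive. For each of these
components, form the tree of its sequences of first-order outputs at names
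in $H$. Label the edges by the dual inputs, and the nodes by the barbs.
Each such output consumes a prefix that is not under a replication, so the
result is a $K$-tree. Call the list of these trees $\mathrm{menu}(R')$.
Every $w$ reachable from it determines a derivative $R'_w$. The barbs of
$R'_w$ are $\col(w)$, and its first-order outputs at $H$ correspond
exactly to the moves of $w$.

\paragraph{The monitor.}
We define the \emph{valid} positions $\rho$, each with a process $R_\rho$,
together with $\chi$. If $R$ is active, then $\varepsilon$ is valid and
$R_\varepsilon=R$. Otherwise $\chi(\varepsilon)=\mathrm{menu}(R)$, and
each $(\varepsilon,w)$ with $w$ reachable from this menu is valid, with
process $R_w$.

Let $t$ be a valid position, and let $n$ code a transition from $R_t$ to
$R'$.
\begin{itemize}
\item If it is a reduction, then $t\cdot n$ is valid, with process $R'$.
\item If it is dual to a first-order output $\mu$, then
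$t\cdot n\cdot\mu$ is valid, with process $R'$.
\item If it is dual to a higher-order input $\mu$, set
$\chi(t\cdot n\cdot\mu)=\mathrm{menu}(R')$. Each $(t\cdot n\cdot\mu,w)$
with $w$ reachable from this menu is valid, with process $R'_w$.
\end{itemize}
If $(t,w)$ is valid, and $n$ codes a transition from $R_{(t,w)}$ to $R'$
that is dual to a higher-order output $\mu$, then
$t\cdot(\mu,w)\cdot n$ is valid, with process $R'$. On all remaining logs,
$\chi$ is a single node with colour $K$.

A log can be parsed into these blocks from left to right in at most one
way. The parsing is primitive recursive in the finitely many functions
that occur in $R$, so $\chi\in\mathcal F$. The construction and
Lemma~\ref{l:sr} give three facts, for valid $\rho$.
\begin{enumerate}
\item[(i)] Each reduction of $P_1|R_\rho$ has the form
$P_1|R_\rho\to P_2|R_{\rho'}$, where $\rho'$ is valid and $[\rho]P_1$
reaches $[\rho']P_2$ in one or two transitions. If there are two, the
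observer has the thread in between.
\item[(ii)] If $[\rho]P_1$ reaches $[\rho']P_2$ and $\rho'$ is valid, then
$P_1|R_\rho\Rightarrow P_2|R_{\rho'}$. This is because the parsing of
$\rho'$ extends that of $\rho$.
\item[(iii)] If $[\rho]P_1$ is lost, then the reductions and barbs of
$P_1|R_\rho$ are exactly the transitions and colours of $[\rho]P_1$.
\end{enumerate}

\paragraph{The barbed bisimulation.}
Relate $P_1|R_\rho$ and $Q_1|R_\rho$ when $\rho$ is valid and $P_1,Q_1$
are $\chi$-bisimilar at $\rho$. Also relate $P_1|R_\rho$ and
$Q_1|R_{\rho'}$ when $\rho,\rho'$ are valid and $[\rho]P_1$, $[\rho']Q_1$
are lost with the same fate. By (iii), pairs of the second kind are barbed
bisimilar.

The two sides of a pair of the first kind have the same barbs, namely
those of $R_\rho$. Given a reduction of one side, play the transitions
provided by (i). An intermediate configuration is not lost, so only the
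last transition can be answered by clause~2. If all are answered by
clause~1, then (ii) gives a matching sequence of reductions, ending in a
pair of the first kind. Otherwise the defender reaches a lost
configuration with the same fate as a valid one. This configuration does
not show the colour $K$, so its position is valid. Then (ii) gives a pair
of the second kind. Hence $P|R\bb Q|R$.\qed

\section{Section~\ref{s:lab}: Completeness}\label{a:comp}

Fix a monitor $(K,\chi)$. We construct $U$ with $\Gamma\vdash U$ such that
$P|U\bb Q|U$ implies $P\approx^\chi_\Gamma Q$.

\subsection{Ranks}

Let $N\geq1$ bound the nesting of prefixes in $P$ and $Q$. The names that
occur in $\Gamma$ are \emph{initial}, and have \emph{rank} $N$. A name
bound by an action whose subject has rank $n$ has rank $n-1$.

\begin{lm}\label{l:rank}
In a trace of $P$ or $Q$, every higher-order subject has positive rank.
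\end{lm}
\begin{proof}
Label each prefix of the process by the number of prefixes above it, and
carry the labels along transitions. Labels are smaller than $N$. We show
by induction that, in every derivative, a free name of rank $N-l$ is the
subject only of prefixes with label at least $l$. A name that is freed by
an interaction occurs only below the prefix that was fired, where labels
are larger. A name that is bound by a reduction becomes restricted, and is
never freed, because outputs are bound.
\end{proof}

A higher-order input is \emph{legal} after $t$ if $\Gamma_t$ allows it,
and its subject has positive rank and was not introduced by an input. By
Lemmas~\ref{l:sr} and~\ref{l:rank}, the tested processes perform only
legal inputs.

In this appendix positions are \emph{decorated}: each step of a cursor,
and each entry $(\mu,w)$, carries an additional bit. A cursor is thus a
sequence of pairs of an edge number and a bit. The bits are erased before
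$\chi$ is applied, and have no effect on the moves or the colours.

For a log $x$ that ends with an input, $\ms{sub}(x)$, $\ms{val}(x)$ and
$\ms{bn}(x)$ are the subject, value and bound name of this input, and
$\ms{rcv}(x)$ is the name bound by the last higher-order output of $x$. A
\emph{tag} is a pair $\ag{a,d}$ of a name and a number. It is
\emph{stale} for $t$ if $t$ has an input at $a$ after its first $d$
entries. All these notions are computed by functions in $\mathcal F$.

\subsection{The observer}

The observer uses success names $\omega_0,\dots,\omega_4$, and one success
name $\omega'_\gamma$ for each colour $\gamma$. It has two private
first-order names: $g$ holds the log while the process is running, and $z$
is used to collect the cursors.

\paragraph{Menus.}
Write $[\varphi]X$ for $\ite\varphi X\nil$. The node $s$ of the $l$-th
tree of $\chi(t)$ is implemented by
\begin{align*}
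\ms{Tree}_d(t,l,s)={}&\ot z{l,s}.\nil
 +\sum_{\gamma\leq K}[s\text{ has colour }\gamma]\,\omega'_\gamma\\
&+\sum_{h\in H,\ i\leq K,\ j\in\{0,1\}}
 [\text{edge $i$ of $s$ has subject }h]\;
 \ot h{v_i}.\ms{Tree}_{d-1}(t,l,s\cdot(i,j)).
\end{align*}
Here $v_i$ is an expression for the value on edge $i$, and the last sum is
omitted when $d=0$.

\paragraph{Procedures.}
A declaration $f(x):=X$ stands for a private server $!f(x,r).X$, in which
$\mt{ret}\ e$ means $\ot re(u).\nil$. We write $y\leftarrow f\ag e;X$ for
$\ot fe(r').r'(y,u).X$. Inside a procedure, $f\ag e$ abbreviates
$y\leftarrow f\ag e;\mt{ret}\ y$; elsewhere it abbreviates
$y\leftarrow f\ag e;\omega_0$. A call is thus a reduction. Fix a primitive
recursive map $n\mapsto n'$ that takes every value infinitely often, and
let $|\chi(t)|$ be the number of trees in $\chi(t)$.
\begin{align*}
\mt{lad}(x):={}&\ite{x\leq2}{\omega_{x+1}}
  {(\mt{lad}\ag{x-2}+\mt{lad}\ag{x-3})}\\
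\mt{rep}(x):={}&\omega_4+\mt{lad}\ag x\\
\mt{collect}(l,w):={}&\ite{l=0}{\mt{ret}\ w}
  {z(y).\mt{collect}\ag{l-1,w\cup\{y\}}}\\
\mt{spawn}(t,l):={}&\ite{l=0}{\mt{ret}\ t}
  {(\ms{Tree}_K(t,l,\varepsilon)\mid\mt{spawn}\ag{t,l-1})}\\
\mt{choose}(t,n):={}&\omega_0+\mt{rep}\ag t+\mt{choose}\ag{t,n+1}
  +\mt{choose}\ag{t\cdot n',0}\\
&+\textstyle\sum_{h\in H}h(y).\mt{choose}\ag{t\cdot\ot hy,0}\\
&+\ite{n'\text{ codes an input $\mu$ legal after }t}
  {\mt{spawn}\ag{t\cdot\mu,|\chi(t\cdot\mu)|}}{\omega_0}\\
\mt{turn}(t,i,j,y):={}&\mt{if}\ i\text{ is stale for }t\ \mt{then}\ \omega_0\\
&\mt{else}\ w\leftarrow\mt{collect}\ag{|\chi(t)|,\emptyset};\
  \mt{choose}\ag{t\cdot(\mu,w,j),0}
\end{align*}
In $\mt{turn}$, $\mu$ is the output of the value $y$ at the name in the
tag $i$, and $w$ is read as the menu $\chi(t)$ with the collected cursors.
When $\mt{turn}$ returns, its result is a log that ends with the input to
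be tested next, and the corresponding menu is in place.

\paragraph{Routing.}
It remains to carry this request to the place where its subject is in
scope. Let $m$ be a private name, and let $\ms{Fw}_0$, $\ms{In}_0$ and
$\ms{Out}_0$ be $\nil$.
\begin{align*}
\ms{Fw}_n(a,b)={}&{!a(x,c)}.\ot bx(d).\ms{Fw}_{n-1}(d,c)\\
\ms{Main}={}&{!m(x,k)}.\ot kx(c).\ms{Hub}(c,k)\\
\ms{Hub}(c,k)={}&{!c(x,e)}.\ot mx(k').\ms{Cell}(k',\ms{rcv}(x),e,k)\\
\ms{Cell}(k',i,e,k)={}&{!k'(x,c)}.\,\ite{\ms{sub}(x)=i}
  {\ot ex(d).\ms{Fw}_N(d,c)}{\ot kx(d).\ms{Fw}_N(d,c)}\\
\ms{In}_n(b,c,i)={}&\textstyle\prod_{j\in\{0,1\}}{!b(y,e)}.g(t).\,
  x\leftarrow\mt{turn}\ag{t,i,j,y};\ \ot cx(d).\ms{Out}_{n-1}(d,e)\\
\ms{Out}_n(d,e)={}&{!d(x,c)}.\ms{Emit}_n(e,c,x)\\
\ms{Emit}_n(a,c,x)={}&\omega_0+\mt{rep}\ag x\\
&+\ot a{\ms{val}(x)}(b).\big(\ot gx.\nil\mid
  \ms{In}_{n-1}(b,c,\ag{\ms{bn}(x),|x|})\mid L_a\big)
\end{align*}
We call the processes $\ms{In}$ \emph{listeners}. For each name
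$o\in\dom\Gamma$ there are private names $c_o$ and $k_o$. We set
$L_a=\ms{In}_N(a,c_a,\ag{a,|x|})$ if $a\in\dom\Gamma$, and $L_a=\nil$
otherwise. In particular $L_e=\nil$ inside $\ms{Out}$, so the definitions
are well founded. The purpose of $L_a$ is that an output at $a$ makes all
earlier listeners at $a$ stale. The observer therefore notices when it has
talked to itself.

For $o\in\dom\Gamma$, including $*$, let $\ms{Disp}_o(k)$ be $!k(x,c)$
followed by a case analysis on $\ms{sub}(x)$. It continues as
$\ms{Emit}_N(a,c,x)$ if $\ms{sub}(x)=a\in\Gamma(o)$, and as $\omega_0$
otherwise. The observer $U$ is the restriction, on all private names, of
\[
\text{the procedures}\mid\ms{Main}\mid\ms{Start}\mid
\prod_{o\in\dom\Gamma\setminus\{*\}}
\big(\ms{Disp}_o(k_o)\mid\ms{Hub}(c_o,k_o)\mid\ms{In}_N(o,c_o,\ag{o,0})\big).
\]
If $\Gamma$ is active, $\ms{Start}$ is
$x\leftarrow\mt{choose}\ag{\varepsilon,0};\ot mx(k).\ms{Disp}_*(k)$.
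Otherwise it is
$\ot g\varepsilon.\nil\mid\prod_l\ms{Tree}_K(\varepsilon,l,\varepsilon)$.

\begin{lm}\label{l:typ}
$\Gamma\vdash U$.
\end{lm}
\begin{proof}
Let $G$ consist of $m$ and the procedure names, and give each of these the
visibility $G$. Give $o\in\dom\Gamma$, and also $c_o$ and $k_o$ when
$o\neq*$, the visibility
\[
\Gamma(o)\cup G\cup
\{c_{o'},k_{o'} : o'\in\dom\Gamma\setminus\{*\},\ \Gamma(o')\subseteq\Gamma(o)\}.
\]
This function is transitive because $\Gamma$ is, and erasing the private
names gives back $\Gamma$. Apart from the top-level inputs and those of
$L_a$, every higher-order input in $U$ is at a name bound by the output
just before it. Visibility therefore only grows along nested prefixes, and
contains every name received on the way. It is reset at $L_a$, whose free
output subjects lie in $G\cup\{c_a\}$. So every output is at a visible
name. The conditions on the thread are checked by inspection.
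\end{proof}

\subsection{Behaviour of the observer}

Each private higher-order name has at most one input, so routing is
deterministic. Write $a\lk_n b$ if $n=0$, or if the observer contains a
possibly empty chain of forwarders from $a$ to $b$, each of depth at least
$n$. If $a\lk_nb$ and $n\geq1$, then an output $\ot ax(c)$ is relayed to
an output $\ot bx(d)$, and $d\lk_{n-1}c$ once the latter is consumed.

Say that $k$ \emph{serves} a set $A$ if the following holds for every
$a\in A$ of rank $n\geq1$ that was not introduced by an input: an output
$\ot kx(c)$ with $\ms{sub}(x)=a$ reduces deterministically to
$\ms{Emit}_n(a,d,x)$, with $d\lk_{n-1}c$. This property is stable, since
replicated servers are never removed.

\begin{lm}[Routing]\label{l:route}
Whenever the observer is passive with log $t$, each $b\in\dom\Gamma_t$ of
rank $n\geq1$ has exactly one listener $\ms{In}_n(b,c,i)$ that is not
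stale. For this listener, $c\lk_nc'$, where $\ms{Hub}(c',k)$ is present
and $k$ serves $\Gamma_t(b)$. Moreover, each log $x$ returned by
$\mt{turn}$, or by $\mt{choose}$ in $\ms{Start}$, is routed
deterministically to $\ms{Emit}$ at $\ms{sub}(x)$.
\end{lm}
\begin{proof}
We use induction on the log. For initial names, $k_o$ serves $\Gamma(o)$
by construction.

Suppose that this listener at $b$ receives $e$, which has rank $n-1$, and
that $\mt{turn}$ returns $x$. The output at $c$ reaches the hub, which
receives a name $e'$ with $e'\lk_{n-1}d$, where $\ms{Out}_{n-1}(d,e)$ is
present. The hub creates $\ms{Cell}(k',\ms{rcv}(x),e',k)$. This cell sends
requests for $e$ to $e'$, and all other requests to $k$. So $k'$ serves
$\Gamma_t(b)\cup\{e\}$, which is the current visibility. In $\ms{Start}$,
the name passed to $m$ serves $\Gamma(*)$ by construction, and plays the
role of $k'$.

Now $\ms{Main}$ outputs $\ot{k'}x(c'')$ and installs $\ms{Hub}(c'',k')$.
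The last entry of $x$ is legal; let its subject $a$ have rank $n_a$. We
reach $\ms{Emit}_{n_a}(a,d',x)$ with $d'\lk_{n_a-1}c''$. Its output
installs the required listener for the new name, whose rank is $n_a-1$.
If $a\in\dom\Gamma$, then the older listeners at $a$ become stale, and
$L_a$ replaces them.
\end{proof}

By Lemma~\ref{l:route} and the code of the procedures, every state of the
observer that is reachable in $P|U$ or $Q|U$ belongs to one of the
following classes. We list all the transitions that can take part in a
reduction of the system.
\begin{description}
\item[$\ms{Wait}(t,w)$.] The observer is passive, $g$ holds $t$, and the
trees are at the cursors of $w$. Its barbs are the $\omega'_\gamma$ with
$\gamma\in\col(w)$. Its outputs at $H$ are the moves of $w$. It accepts,
with either bit $j$, every allowed higher-order output $\mu$ whose subject
has positive rank, and enters $\ms{Turn}(t\cdot(\mu,w,j))$. An input by a
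stale listener leads to $\ms{Fail}$.
\item[$\ms{Turn}(t)$.] The observer is running $\mt{choose}$ with log $t$,
or is on its way to doing so. The order of collection does not affect $t$.
After reductions within the class, each such state has the barb $\omega_0$
and can do any one of the following: reduce to $\ms{Rep}(t)$; reduce to
$\ms{Turn}(t\cdot n)$, for any $n$; accept any first-order output $\mu$ at
$H$ and enter $\ms{Turn}(t\cdot\mu)$; reduce to $\ms{Send}(t\cdot\mu)$,
for any legal $\mu$.
\item[$\ms{Send}(t)$.] The observer has called $\mt{spawn}$, and reduces
deterministically to $\ms{Emit}$, which has the barb $\omega_0$. There it
can perform the output dual to the last entry of $t$ and enter
$\ms{Wait}(t,\chi(t))$. It can also reduce to $\ms{Rep}(t)$. If it
synchronises with one of its own listeners, that listener is stale, and it
enters $\ms{Fail}$.
\item[$\ms{Fail}$.] The observer reduces to $\omega_0$ and stops.
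\item[$\ms{Rep}(t)$, $\ms{Lad}(n)$.] The observer is at the body of
$\mt{rep}$ or of $\mt{lad}$, with the given argument. It never interacts
again.
\end{description}
The \emph{class} of a system is that of its observer. We identify
$\ms{Turn}(t)$ and $\ms{Wait}(t,w)$ with the decorated positions $t$ and
$(t,w)$. The list gives two properties.
\begin{enumerate}
\item[(A)] Every transition of a configuration can be realised by
reductions of any system in the corresponding class, with any choice of
the new bit.
\item[(B)] Every sequence of reductions between two systems whose classes
are positions projects to a sequence of transitions between the
corresponding configurations.
\end{enumerate}

\subsection{Recovering the position}

Let $\Sigma(X)$ be the set of logs $t$ such that the system $X$ reduces to
a system of class $\ms{Rep}(t)$.

\begin{lm}\label{l:rep}
For reachable systems, $X\bb Y$ implies $\Sigma(X)=\Sigma(Y)$.
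\end{lm}
\begin{proof}
In this proof we observe only $\omega_0,\dots,\omega_4$, which makes $\bb$
coarser. The behaviour of a system of class $\ms{Rep}(t)$ or $\ms{Lad}(n)$
then depends only on the class.

The $\ms{Lad}(n)$ are pairwise inequivalent. Otherwise, take $n$ minimal
with $\ms{Lad}(n)\bb\ms{Lad}(j)$ for some $j<n$. The barbs show that
$n\geq3$. By minimality, $\ms{Lad}(j)$ must reach both $\ms{Lad}(n-2)$ and
$\ms{Lad}(n-3)$. Every step lowers the index by at least $2$, so the first
forces $j=n-2$, and the second is then impossible.

If $\ms{Rep}(t)\bb\ms{Rep}(t')$, then $\ms{Lad}(t)$ is equivalent to a
derivative of $\ms{Rep}(t')$ without the weak barb $\omega_4$. So
$t\leq t'$ as numbers, and $t=t'$ by symmetry. Finally, the systems that
have the weak barb $\omega_4$ but not $\omega_0$ are exactly those of the
classes $\ms{Rep}(t)$. A reduction to $\ms{Rep}(t)$ can therefore only be
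matched by a reduction to $\ms{Rep}(t)$.
\end{proof}

\begin{lm}\label{l:pos}
Let $X\bb Y$ be reachable systems, and let the class of $X$ be a position.
If the configuration of $X$ is not lost, then $Y$ has the same class as
$X$. If it is lost, then the class of $Y$ is a position, and its
configuration is lost with the same fate.
\end{lm}
\begin{proof}
The systems with no weak barb among $\omega_0,\dots,\omega_4$ are exactly
those of a class $\ms{Wait}$ whose configuration is lost. Their reductions
and barbs are the transitions and colours of that configuration, up to the
bits. This proves the second claim.

For the first claim, $Y$ has the weak barb $\omega_0$, so it is not lost
and not of class $\ms{Rep}$ or $\ms{Lad}$. By Lemma~\ref{l:rep}, it
suffices to show that $\Sigma$ determines the class of such a system.
Order logs by the prefix relation.
\begin{itemize}
\item For $\ms{Fail}$, $\Sigma$ is empty.
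\item For $\ms{Turn}(t)$, its least element is $t$, which does not end
with an input.
\item For $\ms{Send}(t)$, its least element is $t$, which ends with an
input.
\item For $\ms{Wait}(t,w)$ not lost, its minimal elements are the logs
$t\cdot(\mu,w',j)$ such that the process can perform the output $\mu$
after moving the menu to $w'$. There is at least one such pair $(\mu,w')$,
and both values of $j$ occur. So $\Sigma$ is nonempty and has no least
element.
\end{itemize}
In the last case the minimal elements determine $t$. They also determine
$w$, because each cursor of $w$ is the longest common prefix of the
corresponding cursors of the menus $w'$. Indeed, if a run moves this
cursor, then flipping the bit of its first step gives another run.
\end{proof}

We can now conclude. Let $\mathcal R$ consist of the triples
$(\rho,P_1,Q_1)$ for which there are reachable systems
$P_1|U_1\bb Q_1|U_2$ whose common class is a decoration of $\rho$. If
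$P\simeq_\Gamma Q$, then $\mathcal R$ contains the initial triple, by
Lemma~\ref{l:typ}.

Take such a triple and a transition $[\rho]P_1\tr\mu[\rho']P_2$. By (A),
$P_1|U_1$ reduces to a system $X$ with process $P_2$, whose class is a
decoration of $\rho'$. So $Q_1|U_2$ reduces to some $Y\bb X$. If
$[\rho']P_2$ is lost, then Lemma~\ref{l:pos} and (B) give clause~2.
Otherwise $Y$ has the class of $X$, and (B) gives a sequence of
transitions from $[\rho]Q_1$ to $[\rho']Q_2$, where $Q_2$ is the process
in $Y$. Every transition other than a reduction of the process extends the
log or advances a cursor. So this sequence is a weak
$\hat\mu$-transition, and clause~1 holds. Thus $\mathcal R$ is a
$\chi$-bisimulation.\qed

\section{Section~\ref{s:wb}: The Well-Bracketed Observer}\label{a:wb}

We adapt Appendix~\ref{a:comp}. A continuation introduced by a call has
the rank of the subject of that call; server names are ranked as before.
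Lemma~\ref{l:rank} holds with the same proof. Legal inputs now include
answers, and $\ms{bn}$ and $\ms{rcv}$ refer to server names.

A procedure is now $!f(x,u,r).X$, and a call to it is
$\ot fe(u,r').r'(y,u').X$. The bodies and the trees are unchanged. The
routing processes pass answers back along the path taken by the call:
\begin{align*}
\ms{Ret}_n(r,p)={}&r(x,e).\ot px(d).\ms{Fw}_n(d,e)\\
\ms{Go}_n(b,x,c,p)={}&\ot bx(d,r).(\ms{Fw}_n(d,c)\mid\ms{Ret}_n(r,p))\\
\ms{Fw}_n(a,b)={}&{!a(x,c,p)}.\ms{Go}_{n-1}(b,x,c,p)\\
\ms{Cell}(k',i,e,k)={}&{!k'(x,c,p)}.\,\ite{\ms{sub}(x)=i}
  {\ms{Go}_N(e,x,c,p)}{\ms{Go}_N(k,x,c,p)}\\
\ms{Enter}(x,e,k,p)={}&\ot mx(k',r).
  (\ms{Cell}(k',\ms{rcv}(x),e,k)\mid\ms{Ret}_N(r,p))\\
\ms{Hub}(c,k)={}&{!c(x,e,p)}.\ms{Enter}(x,e,k,p)\\
\ms{Main}={}&{!m(x,k,p)}.\,\mt{if}\ x\text{ ends with an answer}\
  \mt{then}\ \ot px(c).\ms{Hub}(c,k)\\
&\qquad\mt{else}\ \ot kx(c,r).
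  \big(\ms{Hub}(c,k)\mid r(x',e).\ms{Enter}(x',e,k,p)\big).
\end{align*}
Below, $i_b$ is the tag $\ag{\ms{bn}(x),|x|}$, and $i_r$ is the
corresponding tag for the continuation bound by the last entry of $x$. As
before, $\ms{Fw}_0$, $\ms{In}_0$ and $\ms{Out}_0$ are $\nil$.
\begin{align*}
\ms{In}_n(b,c,i)={}&\textstyle\prod_j{!b(y,e,q)}.g(t).\,
  x\leftarrow\mt{turn}\ag{t,i,j,y};\ \ms{Up}_n(c,x,e,q)\\
\ms{Up}_n(c,x,e,q)={}&\ot cx(d,r).
  \big(\ms{Out}_{n-1}(d,e)\mid r(x',c').\ms{Ans}_n(q,c',x')\big)\\
\ms{Ans}_n(q,c,x)={}&\omega_0+\mt{rep}\ag x+\ot q{\ms{val}(x)}(b).
  \big(\ot gx.\nil\mid\ms{In}_{n-1}(b,c,i_b)\big)\\
\ms{Out}_n(d,e)={}&{!d(x,c,p)}.\ms{Ask}_n(e,c,p,x)\\
\ms{Ask}_n(a,c,p,x)={}&\omega_0+\mt{rep}\ag x+\ot a{\ms{val}(x)}(b,r).
  \big(\ot gx.\nil\mid\ms{In}_{n-1}(b,c,i_b)\mid L_a\\
&\quad\mid\textstyle\sum_j r(y,e).g(t).\,
  x'\leftarrow\mt{turn}\ag{t,i_r,j,y};\ \ot p{x'}(d).\ms{Out}_{n-1}(d,e)\big)
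\end{align*}
The process $\ms{Disp}_o(k)$ now begins with $!k(x,c,p)$, and uses
$\ms{Ask}_N$ for the server names in $\Gamma(o)$. For each adjacent pair
$\tI p,\tO q$ in $\kappa$, the initial listener at $p$ is
\[
\textstyle\sum_j p(y,e).g(t).\,
x\leftarrow\mt{turn}\ag{t,\ag{p,0},j,y};\ \ms{Up}_N(c_p,x,e,q).
\]
If $\kappa$ begins with $\tO q$, then $\ms{Start}$ is
\[
x\leftarrow\mt{choose}\ag{\varepsilon,0};\
\ot mx(k,r).\big(\ms{Disp}_*(k)\mid r(x',c).\ms{Ans}_N(q,c,x')\big).
\]
In these two processes, $\ms{Ans}_N(q,\dots)$ is replaced by $\omega_0$ if
$q\notin\Gamma(p)$, respectively $q\notin\Gamma(*)$. In that case $q$ is
not visible when it is on top of the stack, so an answer at $q$ is never
legal.

\paragraph{Typing.}
Visibility is checked as in Lemma~\ref{l:typ}. Each active subterm has a
stack with a single entry $\tO p$, its current continuation. It either
answers at $p$, or is a success signal, or makes a call with a fresh
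continuation $r$. In the last case it leaves exactly one component with
stack $\tI r,\tO p$, and the other components have the empty stack. The
stacks of $\ms{Start}$ and of the initial listeners interleave to
$\kappa$.

\paragraph{Routing.}
Say that $p$ is \emph{relayed to $r$ at depth $n$} if a possibly empty
chain of processes $\ms{Ret}_{n'}$, with $n'\geq n$, goes from $p$ to $r$.
An answer $\ot px(c)$ then becomes an answer $\ot rx(d)$ with $d\lk_nc$. A
call along $a\lk_nb$ creates such a chain at depth $n-1$. In the
definition of `serves', replace $\ms{Emit}_n$ by $\ms{Ask}_n$, and require
also that its continuation be relayed at depth $n-1$ to that of the call
at $k$. Say that $p$ \emph{leads to} a name $q$ of rank $n$ if $p$ is
relayed at depth $n-1$ to the input that guards $\ms{Ans}_n(q,\dots)$, or
its replacement.

We keep the invariant of Lemma~\ref{l:route} for server names, and add two
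clauses.
\begin{enumerate}
\item Whenever $\ms{Main}$ receives $(x,k,p)$, the name $k$ serves the
current visibility, and $p$ leads to the top of the current stack.
\item Let $\tI r,\tO q$ be adjacent in the current stack, with $r$ of rank
$n$ and not initial. The continuation at which the listener for $r$
answers is relayed at depth $n-1$ to an input that guards
$\ms{Enter}(x',e,k,p)$, where $k$ serves the visibility of $r$ and $p$
leads to $q$.
\end{enumerate}
There are four cases to check, besides $\ms{Start}$, for which clause~1 is
immediate.
\begin{itemize}
\item The process makes a call, or answers at an initial name. Then
$\ms{Up}$ creates the input that guards $\ms{Ans}$. The forwarders and
$\ms{Enter}$ extend the chain to it, and $\ms{Enter}$ adds the cell for
the received name. This gives clause~1.
\item The process answers at a name that is not initial. By clause~2 the
answer reaches $\ms{Enter}$ with the right $k$ and $p$, which again gives
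clause~1.
\item The observer makes a call. Then $\ms{Main}$ creates the input that
guards $\ms{Enter}$, and the request reaches $\ms{Ask}$ because $k$ serves
the current visibility. This gives clause~2 for the new continuation, and
the listener for the new server name.
\item The observer answers. By clause~1 the request reaches $\ms{Ans}$ at
the top of the stack, which installs the listener for the new server name.
\end{itemize}
In each case, the only chain consumed is that of the name being popped.

The observer therefore has the classes and the transitions listed in
Appendix~\ref{a:comp}, with $\ms{Ask}$ or $\ms{Ans}$ in place of
$\ms{Emit}$. By Lemma~\ref{l:sr}, its inputs at continuations below the
top of the stack never synchronise. Lemmas~\ref{l:rep} and~\ref{l:pos},
and the final argument, use only that list, so they apply unchanged.\qed

\end{document}
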